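\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EH}{\mathcal{E}_{\rm H}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dGamma}{{\rm d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pin}{P_{\rm in}}
\newcommand{\Pout}{P_{\rm out}}

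\title[Excited condensates as eigenstates]{Excited Bose--Einstein condensates as many-body eigenstates in the mean-field regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogoliubov's theory attaches a family of collective excitations to an excited stationary state of the Hartree functional. They are known to be approximate eigenfunctions of the $N$-boson Hamiltonian, in a part of the spectrum that is extremely dense. We prove that for a trapped gas and a non-degenerate local minimizer they describe exact eigenfunctions, for all large $N$ and almost every value of a transversal parameter. The condensate then never decays. This covers metastable phases near first-order transitions and persistent currents past a weak obstacle. For saddle points, which have no energy barrier, we show that linear stability is necessary for such eigenfunctions to exist, and that it generically gives a lifetime longer than any power of $N$. On a finite lattice, linear stability is also sufficient for exact eigenfunctions, for almost every value of a parameter.
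\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the highly excited spectrum of the mean-field Hamiltonian
\[
H_N=\sum_{i=1}^N T_i+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i-x_j)
\]
for $N$ bosons. It acts on the symmetric tensor power $\gH^N$ of $\gH=L^2(\Omega)$, where $\Omega$ is an open subset of $\R^d$, a torus or a finite lattice. Throughout, $T\ge1$ is self-adjoint, $w$ is real and even, and
\begin{equation}\label{eq:w}
w(x-y)^2\le C_0\,(T\otimes\1+\1\otimes T).
\end{equation}
This allows for magnetic fields and for Coulomb forces of either sign. Adding a constant to $T$ affects none of our statements, and we do so without comment.

A pure condensate $u^{\otimes N}$ has energy $N\EH(u)$, where
\[
\EH(u)=\langle u,Tu\rangle+\frac12\iint|u(x)|^2w(x-y)|u(y)|^2\,{\rm d}x\,{\rm d}y
\]
is the Hartree functional. A \emph{stationary state} is a normalized solution $u_0\in D(T^{1/2})$ of $(T+|u_0|^2*w-\mu_0)u_0=0$, with $\mu_0\in\R$. Bogoliubov \cite{Bog} proposed to describe the spectrum of $H_N$ near $N\EH(u_0)$ by quantizing the Hessian of $\EH$ at $u_0$. For global minimizers this is by now well understood \cite{Sei,GS,LNSS,DN}, also to all orders in $1/N$ \cite{BPS}, for translation-invariant systems \cite{BS} and for dilute gases \cite{BBCS}.

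Persistent currents, supercooled phases and dark solitons are stationary states that do not minimize the energy. Such states were studied by Nam and Seiringer \cite{NS}. They proved that an eigenvector of the Bogoliubov Hamiltonian with finitely many excitations on average gives an approximate eigenfunction of $H_N$, with an error that is a small negative power of $N$. They also proved that an eigenfunction of $H_N$ near this energy with $o(N^{1/3})$ particles outside the condensate obeys Bogoliubov's theory.

Neither result tells whether an eigenfunction of this kind exists. The energy $N\EH(u_0)$ exceeds the ground state energy by an amount of order $N$, and the mean level spacing of a trapped gas on this scale is smaller than any power of $N$. An approximate eigenfunction could therefore be spread over a huge number of true ones, none of them condensed in $u_0$. This is Arnold's distinction between modes and quasimodes \cite{Arn}. The corresponding dynamical question is whether the excited condensate survives. General estimates on the dynamics \cite{RS,LNS} deteriorate exponentially in time and do not go beyond $t\sim\log N$.

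We show that the answer depends on the stability of $u_0$. At a non-degenerate local minimizer, the collective excitations are generically exact eigenstates, and the condensate lasts forever. At a linearly stable saddle point the condensate generically outlives every power of $N$, and on a finite lattice we again obtain exact eigenstates. Without linear stability there are no eigenstates with bounded depletion at this energy.

\section{Main results}

Fix a stationary state $u_0$, and let $Q=1-|u_0\rangle\langle u_0|$. Let $\F_+$ be the bosonic Fock space over $Q\gH$, and $\F_+^{\le m}$ its subspace with at most $m$ particles. Every $\Psi\in\gH^N$ can be written uniquely as
\[
\Psi=\sum_{n=0}^N\frac{a^\dagger(u_0)^{N-n}}{\sqrt{(N-n)!}}\,\phi_n,\qquad(\phi_n)_{n=0}^N\in\F_+^{\le N}.
\]
This defines a unitary map $U_N\Psi=(\phi_n)_{n=0}^N$, introduced in \cite{LNSS}. We put
\[
\bH_N=U_N\big(H_N-N\EH(u_0)\big)U_N^\dagger,\qquad\N_+=\dGamma(Q),\qquad\bK=\dGamma(QTQ).
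\]
The last two operators are unchanged by $U_N$, and we use them on $\gH^N$ as well. They commute, and $\bK\ge\N_+$. The letters $C,c$ denote positive constants independent of $N$, and $\mu_\ell(\cdot)$ denotes the min-max values.

Choose an orthonormal basis $(u_n)_{n\ge1}$ of $Q\gH$ in $D(T^{1/2})$. It identifies $Q\gH$ with $\ell^2$, and a bar denotes complex conjugation of coefficients. The \emph{Bogoliubov Hamiltonian} is
\[
\bH=\dGamma(X)+B_2+B_2^\dagger,\qquad B_2=\frac12\sum_{m,n\ge1}K_{mn}a_m^\dagger a_n^\dagger .
\]
Here $a_n=a(u_n)$, $X=Q(T+|u_0|^2*w-\mu_0+k_1)Q$, the operator $k_1$ has kernel $u_0(x)w(x-y)\overline{u_0(y)}$, and $K_{mn}=\langle u_m\otimes u_n,w\,u_0\otimes u_0\rangle$. The matrix $K$ is Hilbert--Schmidt. Hence $\bH$ is essentially self-adjoint on the vectors of $D(\bK)$ with finitely many particles \cite{BD}. On $\ell^2\oplus\ell^2$ let
\[
\cA=\begin{pmatrix}X&K\\ \overline K&\overline X\end{pmatrix},\qquad
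\cS=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\cL=\cS\cA .
\]
The operator $\cA$ is the Hessian of $\EH$, and $\cL$ generates the linearized Hartree flow. We call $u_0$
\begin{itemize}
\item \emph{energetically stable} if $\cA\ge\eta$ for some $\eta>0$;
\item \emph{linearly stable} if $\sup_{t\in\R}\|e^{it\cL}\|<\infty$.
\end{itemize}
The first property is the non-degeneracy condition of \cite{NS}. It makes $u_0$ a strict local minimizer up to a phase. The second property is weaker and also holds for many saddle points.

With an energetically stable state we associate a radius $\delta_0>0$, fixed in \eqref{eq:well} below. It depends only, and continuously, on $\eta$, $C_0$ and $\langle u_0,Tu_0\rangle$. For $0<\delta\le\delta_0$ we write $\Pi=\1(\N_+\le\delta N)$ and $\Pi^\perp=1-\Pi$.

Our first result needs no genericity assumption.

\begin{theorem}[Condensation criterion]\label{thm:criterion}
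Let $u_0$ be energetically stable and $0<\delta\le\delta_0$. There is a $c_0>0$ such that the following holds for every $\lambda_0\in\R$ and all large $N$. Let $\Phi$ be a normalized eigenvector of $\bH_N$ with eigenvalue $\lambda\le\lambda_0$ and $\|\Pi\Phi\|\ge e^{-c_0N}$. Then $\phi=\Pi\Phi/\|\Pi\Phi\|$ satisfies
\[
\langle\phi,\bK\phi\rangle\le C_{\lambda_0},\qquad
\big\|\1(|\bH-\lambda|\ge r)\phi\big\|\le C_{\lambda_0}\,r^{-1}N^{-1/4}\quad(0<r\le1).
\]
In particular, $\dist(\lambda,\sigma(\bH))\le C_{\lambda_0}N^{-1/4}$.
\end{theorem}

If $\langle\Phi,\N_+\Phi\rangle=o(N)$, then $\|\phi-\Phi\|\to0$. For non-degenerate states and bounded $\lambda$, this replaces the condition $o(N^{1/3})$ of \cite[Theorem 3]{NS} by ordinary complete condensation. That improvement was left open in \cite{NS}. The proof is given in Section \ref{sec:barrier}.

Next we turn to existence. Let $A$ be a symmetric quadratic form with $\pm A\le CT$, and replace $T$ by $T+\theta A$. By the implicit function theorem, an energetically stable $u_0$ continues for small $|\theta|$ to a branch $u_\theta$ of energetically stable states, continuous in $D(T^{1/2})$. We call $A$ \emph{transversal} if there are $s>0$ and $\delta\in(0,\delta_0]$ such that $T+sA\ge cT-C$ and
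\begin{equation}\label{eq:transversal}
\inf_{\|u\|=1,\ \|Qu\|^2\ge\delta}\big\{\EH(u)+s\langle u,Au\rangle\big\}>\EH(u_0)+s\langle u_0,Au_0\rangle .
\end{equation}
That is, at some other value of the parameter, $u_0$ has lower energy than all states outside its well.

\begin{theorem}[Exact eigenstates]\label{thm:exact}
Assume that $\Tr e^{-tT}<\infty$ for all $t>0$. Let $u_0$ be energetically stable and let $A$ be transversal. There are $\theta_0,\kappa,c>0$ and a set $\mathcal Z$ of Hausdorff dimension zero such that the following holds for every $\theta\in(-\theta_0,\theta_0)\setminus\mathcal Z$. All notation now refers to the kinetic energy $T+\theta A$ and the state $u_\theta$.

For large $N$, the operator $H_N$ has an orthonormal family of eigenfunctions $\Psi_{N,1},\Psi_{N,2},\dots$, whose length tends to infinity, with eigenvalues $E_{N,1}\le E_{N,2}\le\cdots$ and the following properties.
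\begin{itemize}
\item[(i)] For every $\ell$, we have $\langle\Psi_{N,\ell},\N_+\Psi_{N,\ell}\rangle=O(1)$ and, as $N\to\infty$,
\[
E_{N,\ell}-N\EH(u_\theta)\to\mu_\ell(\bH),\qquad
\dist\big(U_N\Psi_{N,\ell},\ker(\bH-\mu_\ell(\bH))\big)\to0 .
\]
\item[(ii)] Every normalized eigenfunction $\Psi$ that is orthogonal to this family and has eigenvalue at most $N(\EH(u_\theta)+\kappa)$ satisfies
\[
\|\1(\N_+\le\delta N/2)\Psi\|\le e^{-cN}.
\]
\item[(iii)] With a constant independent of $t\in\R$ and $N$,
\[
e^{itH_N}\N_+e^{-itH_N}\le C(\bK+1).
\]
\end{itemize}
\end{theorem}

Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}. By (iii), a gas prepared in the state $u_\theta^{\otimes N}$ has on average $O(1)$ particles outside the condensate at \emph{all} times, although states of macroscopically lower energy may be available. The trace condition holds for Schr\"odinger operators in a box or in a power-law trap. Here are three applications.

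\smallskip\noindent
\emph{First-order transitions.} Let $u_0$ be a non-degenerate global minimizer, and suppose that there are other minimizers $u$, all with $\langle u,Au\rangle>\langle u_0,Au_0\rangle$. Minimizing sequences are precompact in $D(T^{1/2})$, so \eqref{eq:transversal} holds for small $s$. For $\theta<0$ the state $u_\theta$ is only metastable, and it still gives exact eigenstates for almost every small $\theta$. The parameter could be the tilt of a double well, or the rotation speed of an anisotropic trap.

\smallskip\noindent
\emph{Persistent currents.} On the unit torus let $\widehat w\ge0$ and $T=-\Delta+iv\partial_1+V$. This describes the gas in the frame of an obstacle $V$ moving with velocity $v>0$. For $V=0$ the constant function is energetically stable exactly under Landau's condition
\[
v|p_1|<\sqrt{|p|^4+2|p|^2\widehat w(p)}\qquad\text{for all }p\in2\pi\mathbb Z^d\setminus\{0\},
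\]
and it is not a minimizer if $v>2\pi$. Condition \eqref{eq:transversal} holds with $A=-i\partial_1$ and $s=v$. Stability and transversality persist when $\|V\|_\infty$ is small, uniformly on compact intervals of subcritical velocities. For almost every $v$ in such an interval, the flow past a sufficiently weak obstacle is therefore an exact eigenstate and never slows down.

\smallskip\noindent
\emph{Arbitrary local minimizers.} If $Au_0=0$ and $A\ge cQ$, then \eqref{eq:transversal} holds for large $s$, and $u_\theta=u_0$. The choice $A=Q$ is always possible. If $T=-\Delta+V$ and $u_0>0$, one can also take $A=T+|u_0|^2*w-\mu_0$. Up to an overall factor, this varies the coupling constant while the trap is adjusted to keep the mean field fixed.

\begin{remark}
The exceptional set can be non-empty. Let $T=-\Delta+V$, and suppose that $\EH$ has exactly two minimizers, which are non-degenerate and exchanged by a reflection symmetry. By \cite[Theorem 4]{NS} and the uniqueness of the ground state, the two lowest eigenvalues are simple for large $N$, and no others approach the bottom of the Bogoliubov spectrum. Their eigenfunctions have definite parity, so (i) fails at $\theta=0$.
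\end{remark}

At a saddle point there is no energy barrier, and the Bogoliubov Hamiltonian is not bounded from below. We say that the condensate \emph{survives up to time} $t_N$ if
\begin{equation}\label{eq:survive}
\lim_{M\to\infty}\limsup_{N\to\infty}\sup_{|t|\le t_N}\big\|\1(\N_+>M)\,e^{-it\bH_N}\1(\N_+\le N)\phi\big\|=0
\end{equation}
for every $\phi\in\F_+$. The vacuum corresponds to the initial state $u_0^{\otimes N}$. For genericity statements we use the family $T+\theta Q$, $\theta\in\R$. Along it $u_0$ stays stationary, $\bH_N$ becomes $\bH_N+\theta\N_+$, and $\cA$ becomes $\cA+\theta$.

\begin{theorem}[Saddle points]\label{thm:saddle}
Assume that $T$ has compact resolvent, and let $u_0$ be any stationary state.
\begin{itemize}
\item[(i)] Suppose that along a subsequence $\bH_N$ has normalized eigenvectors whose eigenvalues and expectations of $\N_+$ stay bounded. Then $u_0$ is linearly stable.
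\item[(ii)] Let $u_0$ be linearly stable. Then $\bH$ has pure point spectrum. For every eigenvalue $E$ of finite multiplicity $m$, there are numbers $\lambda_{N,i}\to E$ and unit vectors $\phi_{N,i}\in\F_+^{\le N}$, $1\le i\le m$, at distance $o(1)$ from an ($N$-dependent) orthonormal basis of $\ker(\bH-E)$, such that
\begin{equation}\label{eq:quasi}
\|(\bH_N-\lambda_{N,i})\phi_{N,i}\|=O(N^{-\infty}).
\end{equation}
If all multiplicities are finite, the condensate survives up to time $N^k$ for every $k$.
\item[(iii)] Assume that $\mu_j(T)\ge cj^\nu$ with $\nu>0$. For almost every $\theta$ such that $u_0$ is linearly stable for $T+\theta Q$, all eigenvalues of $\bH$ have finite multiplicity. Moreover, for every $\gamma<2+\nu$, the error in \eqref{eq:quasi} can be made $O(\exp(-(\log N)^\gamma))$, and the condensate survives up to time $\exp((\log N)^\gamma)$.
\end{itemize}
\end{theorem}

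The proof occupies Section \ref{sec:saddle}. One has $\nu=2/d$ in a box and $\nu=1/d$ in a harmonic trap. For an explicit example, take $T=1-\Delta$ on the unit torus, $\widehat w\ge0$ and $u_0=1$. This state is energetically stable for $\theta>-4\pi^2$. It is a linearly stable saddle point whenever $-\theta>4\pi^2$ lies outside all the intervals $[\,|p|^2,|p|^2+2\widehat w(p)]$.

For a finite lattice, as in the Bose--Hubbard model, we get a complete answer.

\begin{theorem}[Finite lattices]\label{thm:lattice}
Let $\dim\gH<\infty$ and let $u_0$ be any stationary state. For almost every $\theta\in\R$, the following are equivalent for the kinetic energy $T+\theta Q$:
\begin{itemize}
\item[(a)] $u_0$ is linearly stable;
\item[(b)] for all large $N$, the operator $H_N$ has a normalized eigenfunction $\Psi_N$, with $\langle\Psi_N,\N_+\Psi_N\rangle$ bounded in $N$.
\end{itemize}
In this case, for every eigenvalue of $\bH$, the vectors $\phi_{N,i}$ of Theorem \ref{thm:saddle} can be chosen as exact eigenvectors of $\bH_N$, and \eqref{eq:survive} holds with $t_N=\infty$.
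\end{theorem}

This is proved in Section \ref{sec:lattice}. We do not know whether exact eigenstates generically exist at saddle points in the continuum. The accuracy in Theorem \ref{thm:saddle}(iii) is not sufficient to resolve the level spacing there.

The work closest to Theorem \ref{thm:exact} is that of Yin, Nandkishore and Lucas \cite{YNL}. They localize the eigenstates of weakly perturbed classical error-correcting codes by combining extensive energy barriers with a random field that detunes the wells, and we follow the same scheme. Lifetimes of metastable states of spin systems are studied in \cite{YSL}. In \cite{YNL} the perturbation has to be small, so that tunneling beats the exponential dimension of the Hilbert space. A trapped Bose gas has only $e^{o(N)}$ states of energy $O(N)$. For this reason any extensive barrier is enough, and no weak coupling is needed. Exponential decay in $\N_+$ was derived for ground states from a difference inequality in \cite{MP}.

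Detuning by a monotone parameter goes back to Wegner \cite{Weg}. Parameter variation has been used to pass from quasimodes to eigenfunctions with a positive fraction of localized mass in \cite{Has,GH}. Quasimodes at elliptic points are classical in finite dimensions \cite{CdV,Sjo}. Long-time stability under non-resonance conditions is known for classical nonlinear Schr\"odinger equations \cite{BG,FG}.

\section{Proof of Theorem \ref{thm:criterion}: Energy barrier}\label{sec:barrier}

We write $\|\phi\|_*^2=\langle\phi,(\bK+1)\phi\rangle$ and $\phi_{[a,b]}=\1(a\le\N_+\le b)\phi$. Both $\bH_N$ and $\bH$ change $\N_+$ by at most two.

We quote two inequalities from \cite[Theorem 1 and Section 3]{NS}. For every stationary state, with $\bH^{\le N}$ the compression of $\bH$ to $\F_+^{\le N}$,
\begin{align}
(\bH_N-\bH^{\le N})^2&\le CN^{-1}(\bK\N_+^2+1),\label{eq:NS1}\\
(\bH_N-\bK)^2&\le\tfrac12\bK^2+C(\N_++1)^2.\label{eq:NS2}
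\end{align}
The second one also holds for $\bH$. The constants depend only on $C_0$ and $\langle u_0,Tu_0\rangle$. Taking operator square roots gives
\begin{equation}\label{eq:form}
\tfrac14\bK-C(\N_++1)\le\bH_N\le C(\bK+1),
\end{equation}
the same bounds for $\bH$, and
\begin{equation}\label{eq:diff}
|\langle\chi,(\bH_N-\bH)\phi\rangle|\le C\sqrt{m/N}\,\|\chi\|_*\|\phi\|_*
\end{equation}
for $\phi\in\F_+^{\le m}$ and $1\le m\le N-2$.

If $u_0$ is energetically stable, then $\bH-\frac\eta2\N_+$ is bounded from below \cite[Appendix A]{LNSS}. Together with \eqref{eq:form}, this gives $\bH\ge2c_1(\bK+1)-C_1$, where $c_1>0$ depends only on $\eta$, $C_0$ and $\langle u_0,Tu_0\rangle$. By \eqref{eq:diff} we can fix $\delta_0<1/4$, with the same dependence, such that for large $N$
\begin{equation}\label{eq:well}
\bH_N\ge c_1(\bK+1)-C_1\qquad\text{on }\Ran\1(\N_+\le3\delta_0N).
\end{equation}

For later use we include a perturbation $A$ with $\pm A\le CT$. Let
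\[
\bA=U_N\big(\dGamma(A)-N\langle u_0,Au_0\rangle\big)U_N^\dagger,\qquad\bL_\theta=\bH_N+\theta\bA .
\]
The form $\bA$ changes $\N_+$ by at most one. By the Cauchy--Schwarz inequality, $\pm(A-\langle u_0,Au_0\rangle)\le\eps+C_\eps QTQ$ for every $\eps>0$. Hence
\begin{equation}\label{eq:A}
\pm\bA\le\eps N+C_\eps\bK .
\end{equation}
For $|\theta|\le\theta_0$ with $\theta_0$ small, it follows that
\begin{gather}
\tfrac18\bK-CN\le\bL_\theta\le C(\bK+N),\label{eq:L1}\\
\bL_\theta\ge\tfrac12c_1\bK-C_1-\theta_0N\qquad\text{on }\Ran\1(\N_+\le3\delta_0N).\label{eq:L2}
\end{gather}
Let $\bW=\Pi\bL_\theta\Pi^\perp+\Pi^\perp\bL_\theta\Pi$ be the coupling between the well and its exterior.

\begin{lemma}[Energy barrier]\label{le:barrier}
There are $\theta_0,\kappa,c_0>0$ such that, for $|\theta|\le\theta_0$ and large $N$, every normalized eigenvector $\Phi$ of $\bL_\theta$ with eigenvalue $\lambda\le\kappa N$ satisfies
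\[
|\langle\chi,\bW\Phi\rangle|\le e^{-2c_0N}\|\chi\|_*\qquad\text{for all }\chi .
\]
\end{lemma}

\begin{proof}
Let $M=\lfloor\delta N\rfloor$ and $\Sigma(a,b)=\langle\Phi_{[a,b]},(\bK+N)\Phi_{[a,b]}\rangle$. By \eqref{eq:L1}, $\Sigma(0,N)\le CN$. On the region $M/2\le\N_+\le2M$ we have $\bK\ge M/2$. If $\kappa$ and $\theta_0$ are small, \eqref{eq:L2} therefore gives $\bL_\theta-\lambda\ge c(\bK+N)$ on this region.

Let $M/2\le a\le b\le2M$, and test the eigenvalue equation with $\Phi_{[a,b]}$. This gives
\begin{align*}
c\,\Sigma(a,b)&\le-\big\langle\Phi_{[a,b]},\bL_\theta(\Phi_{[a-2,b+2]}-\Phi_{[a,b]})\big\rangle\\
&\le C\,\Sigma(a,b)^{1/2}\big(\Sigma(a-2,b+2)-\Sigma(a,b)\big)^{1/2}.
\end{align*}
Thus $\Sigma(a,b)\le q\,\Sigma(a-2,b+2)$, with $q<1$ independent of $N$. Iterating, we find
\[
\Sigma(M-1,M+2)\le CNq^{M/4}.
\]
The expression $\langle\chi,\bW\Phi\rangle$ involves only $\Phi_{[M-1,M+2]}$, so the claim follows from \eqref{eq:L1}.
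\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $A=0$. Constants may depend on $\lambda_0$. The eigenvalue equation and Lemma \ref{le:barrier} give
\[
|\langle\phi,(\bH_N-\lambda)\phi\rangle|=\|\Pi\Phi\|^{-1}|\langle\phi,\bW\Phi\rangle|\le\|\phi\|_* .
\]
By \eqref{eq:well}, we conclude that $\|\phi\|_*\le C$ and $|\lambda|\le C$.

Hence there is an integer $m\in[\sqrt N,2\sqrt N]$ with $\|\phi_{[m-1,m+2]}\|_*\le CN^{-1/4}$. The vector $\phi'=\phi_{[0,m]}$ satisfies $\|\phi-\phi'\|\le CN^{-1/4}$. Since $\phi$ solves the eigenvalue equation in the sectors $\N_+\le m$,
\[
\langle\chi,(\bH_N-\lambda)\phi'\rangle=\langle\chi_{[m+1,m+2]},\bH_N\phi_{[m-1,m]}\rangle-\langle\chi_{[m-1,m]},\bH_N\phi_{[m+1,m+2]}\rangle .
\]
With \eqref{eq:form} and \eqref{eq:diff}, this yields $|\langle\chi,(\bH-\lambda)\phi'\rangle|\le CN^{-1/4}\|\chi\|_*$. The norm $\|\cdot\|_*$ is equivalent to the form norm of $\bH$. Therefore
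\[
\|(\bH+C_1)^{-1/2}(\bH-\lambda)\phi'\|\le CN^{-1/4},
\]
and the spectral theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}: Exact eigenstates}\label{sec:exact}

In Steps 1--3 all notation refers to $u_0$. We decrease $\theta_0$ and $\kappa$ a finite number of times. Let $\alpha_i(\theta)$ and $\beta_j(\theta)$ be the eigenvalues, in increasing order, of the compressions of $\bL_\theta$ to $\Ran\Pi$ and to $\Ran\Pi^\perp$, respectively.

\medskip\noindent
{\bf Step 1} (Counting the levels). By \eqref{eq:L1} and the min-max principle, $\bL_\theta$ and its two compressions have at most $D_N$ eigenvalues below $\kappa N+3$. Here $D_N$ is the number of eigenvalues of $\bK$ below $CN$. For every $t>0$,
\[
D_N\le e^{tCN}\Tr_{\F_+}e^{-t\bK}\le e^{tCN}\prod_j\big(1-e^{-t\mu_j(T)}\big)^{-1},
\]
and the product is finite. Hence
\begin{equation}\label{eq:entropy}
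D_N=e^{o(N)}.
\end{equation}

\medskip\noindent
{\bf Step 2} (Excluding resonances). We first claim that, for some $\sigma>0$ and all large $N$,
\begin{equation}\label{eq:outer}
\bL_s\ge\sigma N\qquad\text{on }\Ran\Pi^\perp .
\end{equation}
We use the quantum de Finetti theorem as in \cite[Theorem 3.1 and its proof]{LNR}. Take normalized states whose energy for $T+sA$ is $O(N)$. Along a subsequence, their $k$-particle density matrices converge in trace norm to $\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,{\rm d}\mathfrak m(u)$, for a probability measure $\mathfrak m$ on the unit sphere. The lower limit of the energy per particle is at least the $\mathfrak m$-average of $\EH(u)+s\langle u,Au\rangle$. The moments of $\N_+/N$ converge to those of $\|Qu\|^2$. For states in $\Ran\Pi^\perp$, the measure $\mathfrak m$ is therefore carried by $\{\|Qu\|^2\ge\delta\}$, and \eqref{eq:outer} follows from \eqref{eq:transversal}.

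Let $-\theta_0\le\theta<\theta'\le\theta_0\le s/2$. We have $\bL_{\theta'}=(1-\tau)\bL_\theta+\tau\bL_s$ with $\tau=(\theta'-\theta)/(s-\theta)$. By \eqref{eq:outer} and the min-max principle,
\begin{equation}\label{eq:fast}
\beta_j(\theta')-\beta_j(\theta)\ge\frac{\sigma N}{2s}(\theta'-\theta)\qquad\text{if }\beta_j(\theta)\le\frac{\sigma N}4 .
\end{equation}
On $\Ran\Pi$, the bounds \eqref{eq:A} and \eqref{eq:L2} give
\[
\bA\le\eps N+C_\eps(\bL_\theta+C_1+\theta_0N).
\]
We take $\eps=\sigma/(8s)$, and then $\kappa<\sigma/4$ and $\theta_0$ small. The min-max principle gives, for large $N$,
\begin{equation}\label{eq:slow}
\alpha_i(\theta')-\alpha_i(\theta)\le\frac{\sigma N}{4s}(\theta'-\theta)\qquad\text{if }\alpha_i(\theta)\le\kappa N+1 .
\end{equation}

Put $g=e^{-c_0N}$. By \eqref{eq:fast} and \eqref{eq:slow}, each of the sets
\[
\big\{|\theta|\le\theta_0:\ \alpha_i(\theta)\le\kappa N+1,\ |\alpha_i(\theta)-\beta_j(\theta)|\le2g\big\}
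\]
has diameter at most $Cg/N$. At most $D_N^2$ of them are non-empty. Let $\mathcal Z_N$ be their union, and let $\mathcal Z=\limsup_N\mathcal Z_N$. By \eqref{eq:entropy}, $\sum_ND_N^2e^{-tc_0N}<\infty$ for every $t>0$. Thus $\mathcal Z$ has Hausdorff dimension zero.

\medskip\noindent
{\bf Step 3} (Dichotomy). Fix $\theta\notin\mathcal Z$, and let $N$ be so large that $\theta\notin\mathcal Z_N$. Every eigenvalue $\lambda\le\kappa N$ of $\bL_\theta$ is then at distance at least $g$ from all the $\beta_j$, or else from all the $\alpha_i$. Let $\Pin$ be the spectral projection onto the eigenvalues of the first kind. Let $\Pout$ be the one onto the remaining eigenvalues $\lambda\le\kappa N$.

A normalized eigenvector $\Phi$ of the first kind satisfies, in the form sense,
\[
(\Pi^\perp\bL_\theta\Pi^\perp-\lambda)\Pi^\perp\Phi=-\Pi^\perp\bW\Phi .
\]
Lemma \ref{le:barrier}, \eqref{eq:L1} and the spectral theorem give
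\[
\|\Pi^\perp\Phi\|\le Ce^{-2c_0N}\sup_j\frac{(\beta_j+CN)^{1/2}}{|\beta_j-\lambda|}\le C\sqrt N\,e^{-c_0N}.
\]
The same bound holds for $\|\Pi\Phi\|$ if $\Phi$ is of the second kind. Summing over at most $D_N$ eigenvectors, we obtain
\begin{equation}\label{eq:dich}
\|\Pi^\perp\Pin\|+\|\Pi\Pout\|\le e^{-c_0N/2}.
\end{equation}

\medskip\noindent
{\bf Step 4} (Changing the condensate). We regard $\Pin$ and $\Pout$ as operators on $\gH^N$. Let $Q_\theta=1-|u_\theta\rangle\langle u_\theta|$ and $\N_+^\theta=\dGamma(Q_\theta)$. Then
\[
\|e^{\N_+^\theta}e^{-\N_+}\|\le\|e^{Q_\theta}e^{-Q}\|^N\le e^{C\|Q_\theta-Q\|N},
\]
and the same holds with the two number operators exchanged. For small $\theta_0$, it follows that $\1(\N_+^\theta>2\delta N)\Pi$ and $\Pi^\perp\1(\N_+^\theta\le\delta N/2)$ have norm at most $e^{-\delta N/4}$.

From now on all notation refers to $T+\theta A$ and $u_\theta$. Let $\Pi'=\1(\N_+\le2\delta N)$ and $\Pi''=\1(\N_+\le\delta N/2)$. Then \eqref{eq:dich} implies
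\begin{equation}\label{eq:dich2}
\|(1-\Pi')\Pin\|+\|\Pi''\Pout\|\le e^{-cN}.
\end{equation}
For small $\theta_0$, the bound \eqref{eq:well} holds for $u_\theta$ on $\Ran\Pi'$, with new constants. Moreover, $\Pin+\Pout$ contains all eigenvectors of $\bH_N$ with eigenvalue at most $\kappa N/2$. We take the $\Psi_{N,\ell}$ to be an eigenbasis of $\Ran\Pin$. Then \eqref{eq:dich2} gives (ii), with $\kappa/2$ in place of $\kappa$.

Let $\psi\in\Ran\Pin$ be a unit vector. We have $\|\bH_N\psi\|\le CN$, so $\|(\bK+1)\psi\|\le CN$ by \eqref{eq:NS2}. Consequently $\|(1-\Pi')\psi\|_*^2\le CNe^{-cN}$. By \eqref{eq:form}, replacing $\psi$ by $\Pi'\psi$ changes the expectations of $\bH_N$ and $\bK$ by $o(1)$. Thus \eqref{eq:well} gives
\begin{equation}\label{eq:inner}
\bH_N\ge c\,\bK-C\qquad\text{on }\Ran\Pin .
\end{equation}

\medskip\noindent
{\bf Step 5} (The spectrum). Let $\lambda_{N,\ell}=E_{N,\ell}-N\EH(u_\theta)$. Given $\ell$ and $\eps>0$, choose an $\ell$-dimensional space of finite-particle vectors in $D(\bK)$ on which $\bH\le\mu_\ell(\bH)+\eps$. For a unit vector $\phi$ in this space, $\|\Pout\phi\|\le e^{-cN}$ by \eqref{eq:dich2}. Hence, by \eqref{eq:diff},
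\[
\langle(1-\Pout)\phi,\bH_N(1-\Pout)\phi\rangle=\langle\phi,\bH\phi\rangle+o(1).
\]
We apply the min-max principle on $\Ran(1-\Pout)$. It shows that $\Pin$ has rank at least $\ell$ for large $N$, and that $\limsup_N\lambda_{N,\ell}\le\mu_\ell(\bH)$.

By \eqref{eq:inner}, the expectation of $\N_+$ in $\Psi_{N,\ell}$ is bounded, so Theorem \ref{thm:criterion} applies. It shows that the $\ell$ orthonormal vectors $U_N\Psi_{N,1},\dots,U_N\Psi_{N,\ell}$ are at distance $o(1)$ from $\Ran\1(\bH\le\lambda_{N,\ell}+\eps)$. Hence $\liminf_N\lambda_{N,\ell}\ge\mu_\ell(\bH)$. The spectrum of $\bH$ is discrete, so Theorem \ref{thm:criterion} also gives the convergence of the eigenvectors. This proves (i).

\medskip\noindent
{\bf Step 6} (The dynamics). The operator $G=\bH_N+C_2N\Pout+C_2$ commutes with $\bH_N$. Choose $C_2$ large. Then $G\ge c\,\N_+$ as a form on $\Ran\Pin$, by \eqref{eq:inner}, and $G\ge cN$ on the orthogonal complement. Therefore
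\[
\N_+\le2\Pin\N_+\Pin+2N(1-\Pin)\le CG .
\]
On the other hand, \eqref{eq:dich2} gives
\[
\Pout\le2e^{-2cN}+2(1-\Pi'')\le2e^{-2cN}+\frac{4\N_+}{\delta N}.
\]
Thus $G\le C(\bK+1)$ by \eqref{eq:form}. Since $G$ is conserved, (iii) follows.\qed

\section{Proof of Theorem \ref{thm:saddle}: Saddle points}\label{sec:saddle}

For $F=(\xi,\zeta)\in\ell^2\oplus\ell^2$, let $b^\dagger(F)=\sum_n(\xi_na_n^\dagger-\zeta_na_n)$, and let $b(F)$ be its adjoint. Then
\begin{equation}\label{eq:heis}
[b(F),b^\dagger(F')]=\langle F,\cS F'\rangle,\qquad
e^{it\bH}b^\dagger(F)e^{-it\bH}=b^\dagger(e^{it\cL}F).
\end{equation}
The second identity holds whenever $X$ is self-adjoint and $K$ is Hilbert--Schmidt \cite{BD}. The conjugation $\cJ(\xi,\zeta)=(\overline\zeta,\overline\xi)$ anticommutes with $\cS$ and $\cL$, and $b^\dagger(\cJ F)=-b(F)$.

\medskip\noindent
{\bf Step 1} (Proof of (i)). By \eqref{eq:form}, the eigenvectors are bounded in the norm $\|\cdot\|_*$. Since $\bK$ has compact resolvent, a subsequence converges to a unit vector $\Phi$ with $\|\Phi\|_*<\infty$. By \eqref{eq:NS1}, $\bH_N\to\bH$ on a core, so $\Phi$ is an eigenvector of $\bH$. By \eqref{eq:heis}, the quantity
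\[
q(F)=\|b^\dagger(F)\Phi\|^2+\|b(F)\Phi\|^2\le C\|F\|^2
\]
is invariant under $e^{it\cL}$. The commutation relation gives
\[
\|F\|^2=\langle\Phi,[b(F),b^\dagger(\cS F)]\Phi\rangle\le q(F)^{1/2}q(\cS F)^{1/2}\le Cq(F)^{1/2}\|F\| .
\]
So $q(F)$ is comparable to $\|F\|^2$, and the group $e^{it\cL}$ is bounded.

\medskip\noindent
{\bf Step 2} (Quasi-particles). From now on $u_0$ is linearly stable. By Sz.-Nagy's theorem \cite{SzN}, $\cL$ is self-adjoint for an equivalent scalar product. It has compact resolvent, so $\ell^2\oplus\ell^2$ is the unconditional direct sum of its finite-dimensional eigenspaces. These are mutually $\cS$-orthogonal, and hence the form $\langle F,\cS F\rangle$ is non-degenerate on each of them.

For each eigenvalue $\omega>0$, choose an $\cS$-orthogonal basis of the eigenspace with $\langle F,\cS F\rangle=\pm1$, and replace the negative vectors by their images under $\cJ$. In $\ker\cL$, use a symplectic basis of the $\cJ$-invariant real subspace. In this way we obtain vectors $F_j=(\xi_j,\zeta_j)$ with
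\[
\cL F_j=\omega_jF_j,\qquad\langle F_i,\cS F_j\rangle=\delta_{ij},\qquad\langle F_i,\cS\cJ F_j\rangle=0,
\]
such that the $F_j$ and $\cJ F_j$ span all the eigenspaces. The number of $j$ with $\omega_j=\omega$ is the positive index of $\cS$ on $\ker(\cL-\omega)$.

An eigenvector $(\xi,\zeta)$ with large eigenvalue $\omega$ satisfies $\zeta=-(\overline X+\omega)^{-1}\overline K\xi$. Therefore
\begin{equation}\label{eq:high}
\|\zeta\|\le\min\{\tfrac12\|\xi\|,\|\overline K\xi\|\}.
\end{equation}
On these eigenspaces the form $\cS$ is positive and uniformly comparable to the squared norm. It follows that $\omega_j\to+\infty$ (if there are infinitely many), that $\{F_j,\cJ F_j\}$ is a Riesz basis, and that $\sum_j\|\zeta_j\|^2<\infty$. By Shale's theorem \cite{Sha}, the operators $b_j=b(F_j)$ are unitarily equivalent to the $a_j$. Irreducibility and \eqref{eq:heis} now give
\[
\bH=E_0+\sum_j\omega_jb_j^\dagger b_j
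\]
for some constant $E_0$. Finitely many $\omega_j$ may be negative or zero.

Let $\N_b=\sum_jb_j^\dagger b_j$ and $\Lambda_n=\1(\N_b\le n)$. The spectrum of $\bH$ on $\Ran\Lambda_n$ is discrete. The operator $\N_+$ is quadratic in the $b_j$ and $b_j^\dagger$, with a bounded one-body part and a Hilbert--Schmidt pairing part. Hence it changes $\N_b$ by at most two and satisfies $\|\N_+\phi\|\le C\|(\N_b+1)\phi\|$. The same is true with the two number operators exchanged. By induction, for $k\ge1$,
\begin{equation}\label{eq:moments}
\|(\N_++1)^k\Lambda_n\|+\|(\N_b+1)^k\1(\N_+\le n)\|\le(C(n+k))^k .
\end{equation}
We also have
\begin{equation}\label{eq:KH}
\|(\bK+1)\phi\|\le C\|\bH\phi\|+C\|(\N_b+1)\phi\|,\qquad\phi\in D(\bH)\cap D(\N_b).
\end{equation}
To see this, apply \eqref{eq:NS2} for $\bH$ to $\phi_{[0,m]}$ and let $m\to\infty$. The commutator of $\bH$ with this cutoff is bounded by $C(\N_++1)$.

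\medskip\noindent
{\bf Step 3} (The perturbation). Extend $\bH_N$ to $\F_+$ by letting it act as $\dGamma(X)$ on the sectors $\N_+>N$, and put $V_N=\bH_N-\bH$.

\begin{lemma}[Almost band structure]\label{le:band}
Let $N$ be large, $1\le R\le N^{1/20}$ and $\phi\in D(\bH)\cap\Ran\Lambda_{2R}$. Then $\|V_N\phi\|\le N^{-1/4}\|(\bK+1)\phi\|$. If in addition $\N_b\phi=n\phi$, then for $0\le j\le2R$
\[
\big\|\1(|\N_b-n|\ge j)V_N\phi\big\|\le N^{-1/4-j/200}\,\|\phi\|^{1/2}\|(\bK+1)\phi\|^{1/2}.
\]
\end{lemma}

\begin{proof}
By \cite[Section 3]{NS}, on $\F_+^{\le N}$ we have
\begin{align*}
(N-1)\big(\bH_N-\dGamma(X)\big)={}&w_0\,\N_+(\N_+-1)-\dGamma(Y)(\N_+-1)+B_4\\
&+\Big[B_2\sqrt{(N-\N_+)(N-\N_+-1)}\\
&\qquad+\big(B_3-B_1\N_+\big)\sqrt{N-\N_+}+{\rm h.c.}\Big].
\end{align*}
Here $w_0$ is a constant, $Y=Q(|u_0|^2*w+k_1)Q$, and $B_i$ is an $N$-independent Wick monomial of degree $i$. The estimates in that section show that each $B\in\{1,\dGamma(Y),B_i,B_i^\dagger\}$ satisfies
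\[
\|B\psi\|\le C\|(\bK+1)^{1/2}(\N_++1)^{3/2}\psi\| .
\]
Each such $B$ changes $\N_b$ by at most four. Indeed, this is clear for a polynomial in finitely many $a_n$ and $a_n^\dagger$. The general case follows by truncating the kernel with spectral projections of $QTQ$.

Thus $V_N$ is a sum of a fixed number of terms $Bf(\N_+)$. Each function $f$ satisfies
\[
|f(n)|\le C\min\{N,\,N^{-1/2}(n+1)^2\}\qquad(n\ge0).
\]
For $n\le N/2$ it agrees with an analytic function that is bounded by $CN$ on the disc $|z|\le N/2$. Let $\pi_k$ be the Taylor polynomial of this function of degree $k-1$. Cauchy's estimates, applied separately for $n\le N/4$ and $n>N/4$, give
\[
|f(n)-\pi_k(n)|\le CN(4n/N)^k\qquad(n\ge0,\ k\ge1).
\]

Since $\bK$ and $\N_+$ commute, every function $h$ satisfies
\[
\|Bh(\N_+)\phi\|\le C\|(\bK+1)\phi\|^{1/2}\,\big\|(\N_++1)^3|h(\N_+)|^2\phi\big\|^{1/2}.
\]
Write $Z=\|\phi\|^{1/2}\|(\bK+1)\phi\|^{1/2}$. With $h=f$ and \eqref{eq:moments} we get
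\[
\|V_N\phi\|\le CN^{-1/2}R^{7/2}Z\le N^{-3/10}Z .
\]
This proves the first claim, and the second one for $j\le10$.

For $j\ge11$ take $k=\lfloor(j-3)/2\rfloor\le R$. The operator $B\pi_k(\N_+)$ changes $\N_b$ by at most $2k+2<j$, so it does not contribute. With $h=f-\pi_k$, the remainder is bounded by
\[
CN(4/N)^k(CR)^{k+3/2}Z\le N^{1.1-0.9k}Z .
\]
Since $k\ge(j-4)/2$, this is more than enough.
\end{proof}

\medskip\noindent
{\bf Step 4} (A barrier without energy). Let $E$ be an eigenvalue of $\bH$ of finite multiplicity $m$. Choose $r\ge1$ such that its eigenspace lies in $\Ran\Lambda_{r-1}$. Let $g(n)>0$ be the minimum of $1$ and the distance from $E$ to the rest of the spectrum of $\bH$ on $\Ran\Lambda_n$. We consider integers $R=R_N$ with
\begin{equation}\label{eq:R}
r\le R\le N^{1/20},\qquad g:=g(2R)\ge N^{-1/10}.
\end{equation}
For a vector $\Phi$, put $\Phi_n=\1(\N_b=n)\Phi$ and $\rho_n=\|\Phi_n\|$.

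\begin{lemma}[Non-resonant barrier]\label{le:dyn}
Assume \eqref{eq:R}, and let $N$ be large. Let $\|\Phi\|=1$ and $|\lambda-E|\le g/2$. Suppose that $\langle(\bH_N-\lambda)\chi,\Phi\rangle=0$ for all $\chi\in D(\bH)$ in the range of $\1(r\le\N_b\le2R)$. Then
\[
\rho_n\le N^{-d(n)/400}\qquad(r\le n\le2R),
\]
where $d(n)$ is the distance from $n$ to the set
\[
\{0,\dots,r-1\}\cup\{n'>2R:\rho_{n'}\ne0\}.
\]
\end{lemma}

\begin{proof}
For $r\le n\le2R$ take $\chi=(\bH-\lambda)^{-1}\Phi_n$. Then $\|\chi\|\le2\rho_n/g$, and $\|(\bK+1)\chi\|\le CR\rho_n/g$ by \eqref{eq:KH}. The hypothesis reads $\rho_n^2=-\langle V_N\chi,\Phi\rangle$. Lemma \ref{le:band} and \eqref{eq:R} give
\[
\rho_n\le CN^{-1/8}\Big(\sum_{|n'-n|<2R}N^{-|n-n'|/200}\rho_{n'}+N^{-R/100}\Big).
\]
Let $\mu$ be the maximum of $1$ and the numbers $N^{d(n)/400}\rho_n$ with $r\le n\le2R$. Then $\rho_{n'}\le\mu N^{-d(n')/400}$ for all $n'$. The function $d$ is $1$-Lipschitz, and $d(n)\le2R$ for $n\le2R$. Therefore $N^{d(n)/400}\rho_n\le CN^{-1/8}\mu$, which forces $\mu=1$.
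\end{proof}

\medskip\noindent
{\bf Step 5} (Proof of (ii)). Consider $\bH+\Lambda_{2R}V_N\Lambda_{2R}$ on $\Ran\Lambda_{2R}$. By Lemma \ref{le:band} and \eqref{eq:KH},
\begin{equation}\label{eq:rel}
\|V_N\phi\|\le CN^{-1/4}(\|\bH\phi\|+R\|\phi\|)
\end{equation}
on this space. So the operator is self-adjoint, and
\[
\|V_N(\bH-z)^{-1}\Lambda_{2R}\|\le CN^{-1/10}\qquad\text{for }|z-E|=g/2 .
\]
Its Riesz projection for this circle therefore differs from that of $\bH$ by $O(N^{-1/10})$. We obtain $m$ orthonormal eigenvectors at distance $o(1)$ from $\ker(\bH-E)$.

Let $\Phi$ be one of them, with eigenvalue $\lambda$. By \eqref{eq:rel}, $\|\bH\Phi\|\le C$ and $|\lambda-E|\le CN^{-1/5}$. Lemma \ref{le:dyn} gives $\rho_n\le N^{-(n-r)/400}$ for all $n$. By \eqref{eq:KH}, it follows that $\|(\bK+1)\Phi\|\le C$ and $\|(\bK+1)\Phi_n\|\le C$. Lemma \ref{le:band} with $j=2R-n$ now yields
\begin{align*}
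\|(\bH_N-\lambda)\Phi\|&=\|(1-\Lambda_{2R})V_N\Phi\|\\
&\le C\sum_{n=0}^{2R}N^{-1/4-(2R-n)/200-(n-r)/800}\le N^{-R/800}.
\end{align*}
The projection $\1(\N_+\le N)$ commutes with $\bH_N$ and changes $\Phi$ by $O(1/N)$. After projecting and normalizing, we obtain vectors $\phi_{N,i}$ as in (ii), with
\begin{equation}\label{eq:quasi2}
\begin{gathered}
\|(\bH_N-\lambda_{N,i})\phi_{N,i}\|\le2N^{-R/800},\\
\|\N_+\phi_{N,i}\|\le C,\qquad|\lambda_{N,i}-E|\le CN^{-1/5}.
\end{gathered}
\end{equation}
Condition \eqref{eq:R} holds if $R_N\to\infty$ slowly enough. This proves \eqref{eq:quasi}.

By linearity and density, it suffices to prove \eqref{eq:survive} for an eigenvector $\phi$ of $\bH$. Up to $o(1)$, such a vector is a linear combination of the $\phi_{N,i}$ with bounded coefficients. By Duhamel's formula, its evolution stays within $o(1)+C|t|N^{-R/800}$ of the fixed finite-dimensional space $\ker(\bH-E)$. Hence \eqref{eq:survive} holds whenever $t_NN^{-R_N/800}\to0$.

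\medskip\noindent
{\bf Step 6} (Proof of (iii)). We show that for every $\alpha>1/(1+\nu)$ and almost every linearly stable $\theta$, each eigenvalue of $\bH$ has finite multiplicity and satisfies
\begin{equation}\label{eq:dioph}
g(n)\ge e^{-n^\alpha}\qquad\text{for large }n .
\end{equation}
Then $R_N=\lfloor(\log N)^b\rfloor$ satisfies \eqref{eq:R} for every $0<b<1+\nu$, and (iii) follows from Step 5.

The equation $\cS(\cA+\theta)F=\omega F$ is equivalent to the self-adjoint problem
\[
(\omega\cS-\cA)F=\theta F .
\]
By \cite[Theorem VII.3.9]{Kato}, $\omega\cS-\cA$ has an orthonormal eigenbasis $G_k(\omega)$ with eigenvalues $\vartheta_k(\omega)$, all analytic in $\omega\in\R$. Differentiating the eigenvalue equation, we get
\[
\vartheta_k'=\langle G_k,\cS G_k\rangle\in[-1,1],\qquad
\langle G_k,\cS G_l\rangle=0\quad\text{if }k\ne l,\ \vartheta_k=\vartheta_l .
\]
For a linearly stable $\theta$, Step 2 shows that the frequencies $\omega_j$, counted with multiplicity, are the solutions of $\vartheta_k(\omega)=\theta$ with $\vartheta_k'(\omega)>0$.

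Fix $L$, and consider $|\theta|<L$. Invert each $\vartheta_k$ on each maximal interval where $\vartheta_k'>0$ and $|\vartheta_k|<L$. This gives countably many analytic branches $\omega_\ell(\theta)$. Each is defined on an open interval and satisfies
\begin{equation}\label{eq:mono}
\omega_\ell'\ge1 .
\end{equation}
We claim that the branches can be numbered so that
\begin{equation}\label{eq:weyl}
\inf\omega_\ell\ge c\,\ell^\nu-C .
\end{equation}
By \eqref{eq:high} and its image under $\cJ$, there is an $\omega_*$ such that $\vartheta_k'(\omega)$ has the sign of $\omega$ whenever $|\omega|\ge\omega_*$ and $|\vartheta_k(\omega)|\le L$. So no branch takes values below $-\omega_*$, and each $k$ gives at most one branch with values above $\omega_*$. On every branch coming from $k$ we have $|\omega|\ge|\vartheta_k(0)|-L$. The numbers $-\vartheta_k(0)$ are the eigenvalues of $\cA$, and the $j$-th of these is at least $cj^\nu-C$. Thus only finitely many $k$ have branches meeting $[-\omega_*,\omega_*]$, and each has finitely many of them by analyticity. This proves \eqref{eq:weyl}.

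The eigenvalues of $\bH$ are $E_0+\omega\cdot\mathbf n$. Here $\mathbf n$ runs over the finitely supported sequences of occupation numbers of the branches defined at $\theta$, and $\N_b=|\mathbf n|$ on the corresponding eigenvector. Fix one such sequence $\mathbf m$, and a compact interval $I$ on which its branches are defined. Countably many pairs $(\mathbf m,I)$ cover all cases.

Suppose that $|\mathbf n|=n$ and that $|\omega\cdot(\mathbf n-\mathbf m)|\le1$ somewhere in $I$. Then $\sum_\ell n_\ell\ell^\nu\le C(n+1)$ by \eqref{eq:weyl}. For $n\ge1$, the number of such $\mathbf n$ is at most
\[
\inf_{0<t\le1}e^{Ctn}\prod_{\ell}(1-e^{-t\ell^\nu})^{-1}\le\inf_{0<t\le1}e^{Ctn+Ct^{-1/\nu}}\le\exp\big(Cn^{1/(1+\nu)}\big).
\]
If $n\ge1+\sup_I(\omega\cdot\mathbf m)'$, then by \eqref{eq:mono} the function $\omega\cdot(\mathbf n-\mathbf m)$ has derivative at least $1$ on the subinterval of $I$ where it is defined. So its modulus is less than $e^{-n^\alpha}$ only on a set of measure at most $2e^{-n^\alpha}$.

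These measures are summable over $\mathbf n$. By the Borel--Cantelli lemma, almost every $\theta\in I$ belongs to only finitely many of the sets. For bounded $|\mathbf n|$, only finitely many levels lie within distance $1$ of $E$. This gives finite multiplicity and \eqref{eq:dioph}.\qed

\section{Proof of Theorem \ref{thm:lattice}: Finite lattices}\label{sec:lattice}

In finite dimension $\bK\le C\N_+$. By \eqref{eq:form}, the eigenvalues of $\bH_N$ corresponding to the eigenfunctions in (b) are therefore bounded. So (b) implies (a), by Theorem \ref{thm:saddle}(i). It remains to construct the exact eigenvectors. Let $D=\dim\gH$ and
\[
M=\lfloor(\log N)^2\rfloor,\qquad R=\lfloor(\log N)^3\rfloor,\qquad\Gamma=N^{-D-2}.
\]
In this section $\Pi=\1(\N_+\le M)$ and $\bL_\theta=\bH_N+\theta\N_+$. Let $\beta_j(\theta)$ be the ordered eigenvalues of the compression of $\bL_\theta$ to $\F_+^{\le N}\cap\Ran\Pi^\perp$. There are at most $N^D$ of them, and
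\begin{equation}\label{eq:fast2}
\beta_j(\theta')-\beta_j(\theta)\ge M(\theta'-\theta)\qquad\text{for }\theta'>\theta .
\end{equation}

\medskip\noindent
{\bf Step 1} (Excluding resonances). For $L\in\mathbb N$, let $\mathcal Z_{N,L}$ be the set of $\theta$ for which there are an index $j$, a number $\lambda$ and a unit vector $\phi\in\F_+^{\le N}$ with
\[
\|\N_+\phi\|\le L,\qquad\|(\bL_\theta-\lambda)\phi\|\le\Gamma,\qquad|\lambda-\beta_j(\theta)|\le\Gamma .
\]
The unit vectors with $\|\N_+\phi\|\le L$ form a compact subset of $\F_+$. Cover it by $C_L$ cells of diameter at most $1/2$.

Suppose that $\theta,\theta'\in\mathcal Z_{N,L}$ have the same index $j$, and that their vectors $\phi,\phi'$ lie in the same cell. Then $|\langle\phi,\phi'\rangle|\ge1/2$, and
\[
\big|(\lambda'-\lambda)\langle\phi,\phi'\rangle-(\theta'-\theta)\langle\phi,\N_+\phi'\rangle\big|\le2\Gamma .
\]
Hence $|\lambda'-\lambda|\le2L|\theta'-\theta|+4\Gamma$. Comparing with \eqref{eq:fast2}, we find $|\theta'-\theta|\le6\Gamma$ as soon as $M\ge2L+1$.

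Thus $\mathcal Z_{N,L}$ has outer measure at most $6C_LN^{-2}$ for large $N$. For almost every $\theta$ and every $L$, we therefore have $\theta\notin\mathcal Z_{N,L}$ for all large $N$.

\medskip\noindent
{\bf Step 2} (Localization). Fix such a $\theta$ for which $u_0$ is linearly stable and \eqref{eq:dioph} holds with $\alpha=1/4$. This excludes only another null set of stable parameters, since in finite dimension $\nu$ is arbitrary. We absorb $\theta$ into $T$.

Let $E$, $m$ and $r$ be as in Section \ref{sec:saddle}. Our choice of $R$ satisfies \eqref{eq:R}. By \eqref{eq:quasi2} and Step 1, all $\lambda_{N,i}$ are at distance more than $\Gamma$ from all $\beta_j$, for large $N$.

Let $\Phi\in\F_+^{\le N}$ be any normalized eigenvector of $\bH_N$ whose eigenvalue $\lambda$ is within $\Gamma/2$ of some $\lambda_{N,i}$. Lemma \ref{le:dyn} gives
\begin{equation}\label{eq:decay}
\rho_n\le N^{-(n-r+1)/400}\qquad(r\le n\le R).
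\end{equation}
Let $n_1=\lfloor\eps M\rfloor$ with $\eps>0$ small. The bounds \eqref{eq:moments}, with $k=n_1$ and $k=M$ respectively, give
\begin{equation}\label{eq:compare}
\|\1(\N_+\ge M-1)\Lambda_{n_1}\|+\|\1(\N_+\le M+2)(1-\Lambda_R)\|=O(N^{-\infty}).
\end{equation}
By \eqref{eq:decay}, also $\|(\Lambda_R-\Lambda_{n_1})\Phi\|=O(N^{-\infty})$. Together these estimates show that $\|\Phi_{[M-1,M+2]}\|=O(N^{-\infty})$.

The norm of $\bH_N$ on $\F_+^{\le N}$ is $O(N)$. It follows that
\[
(\Pi^\perp\bH_N\Pi^\perp-\lambda)\Pi^\perp\Phi=-\Pi^\perp\bH_N\Pi\Phi=O(N^{-\infty}).
\]
Since $\lambda$ is at distance at least $\Gamma/2$ from the $\beta_j$, we get $\|\Pi^\perp\Phi\|=O(N^{-\infty})$. Then \eqref{eq:compare} gives $\|(1-\Lambda_R)\Phi\|=O(N^{-\infty})$. With \eqref{eq:decay}, we conclude that
\[
\|\N_+\Phi\|\le C,\qquad\|(1-\Lambda_{r-1})\Phi\|\to0 .
\]
The space $\Ran\Lambda_{r-1}$ is finite-dimensional, and
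\[
(\bH-\lambda)\Lambda_{r-1}\Phi=-(V_N\Lambda_{r-1})^\dagger\Phi\to0
\]
by Lemma \ref{le:band}. Hence $\dist(\Phi,\ker(\bH-E))\to0$, uniformly in the choice of $\Phi$.

\medskip\noindent
{\bf Step 3} (Conclusion). Consider the span of all the eigenvectors $\Phi$ of Step 2. For large $N$ its dimension is at most $m$, since otherwise $m+1$ orthonormal vectors would approach $\ker(\bH-E)$. By \eqref{eq:quasi2} and the spectral theorem, each $\phi_{N,i}$ is at distance $O(N^{-\infty})$ from this span. So the dimension is exactly $m$.

An orthonormal eigenbasis of this span has all the properties required in Theorem \ref{thm:saddle}(ii), with zero error in \eqref{eq:quasi}, and its expectations of $\N_+$ are bounded. This proves (b). The argument at the end of Step 5 in Section \ref{sec:saddle} now gives \eqref{eq:survive} with $t_N=\infty$.\qed

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold, Modes and quasimodes, \emph{Funct. Anal. Appl.} 6 (1972), 94--101.

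\bibitem{BG} D. Bambusi and B. Gr\'ebert, Birkhoff normal form for partial differential equations with tame modulus, \emph{Duke Math. J.} 135 (2006), 507--567.

\bibitem{BBCS} C. Boccato, C. Brennecke, S. Cenatiempo and B. Schlein, Bogoliubov theory in the Gross--Pitaevskii limit, \emph{Acta Math.} 222 (2019), 219--335.

\bibitem{Bog} N.~N. Bogoliubov, On the theory of superfluidity, \emph{J. Phys. (USSR)} 11 (1947), 23--32.

\bibitem{BPS} L. Bo{\ss}mann, S. Petrat and R. Seiringer, Asymptotic expansion of low-energy excitations for weakly interacting bosons, \emph{Forum Math. Sigma} 9 (2021), e28.

\bibitem{BS} M. Brooks and R. Seiringer, Validity of Bogoliubov's approximation for translation-invariant Bose gases, \emph{Probab. Math. Phys.} 3 (2022); arXiv:2111.13864.

\bibitem{BD} L. Bruneau and J. Derezi\'nski, Bogoliubov Hamiltonians and one-parameter groups of Bogoliubov transformations, \emph{J. Math. Phys.} 48 (2007), 022101.

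\bibitem{CdV} Y. Colin de Verdi\`ere, Quasi-modes sur les vari\'et\'es Riemanniennes, \emph{Invent. Math.} 43 (1977), 15--52.

\bibitem{DN} J. Derezi\'nski and M. Napi\'orkowski, Excitation spectrum of interacting bosons in the mean-field infinite-volume limit, \emph{Ann. Henri Poincar\'e} 15 (2014), 2409--2439.

\bibitem{FG} E. Faou and B. Gr\'ebert, A Nekhoroshev-type theorem for the nonlinear Schr\"odinger equation on the torus, \emph{Anal. PDE} 6 (2013), 1243--1262.

\bibitem{GH} S. Gomes and A. Hassell, Semiclassical scarring on tori in KAM Hamiltonian systems, \emph{J. Eur. Math. Soc.} 24 (2022).

\bibitem{GS} P. Grech and R. Seiringer, The excitation spectrum for weakly interacting bosons in a trap, \emph{Commun. Math. Phys.} 322 (2013), 559--591.

\bibitem{Has} A. Hassell, Ergodic billiards that are not quantum unique ergodic, \emph{Ann. of Math.} 171 (2010), 605--618.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

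\bibitem{LNR} M. Lewin, P.~T. Nam and N. Rougerie, Derivation of Hartree's theory for generic mean-field Bose systems, \emph{Adv. Math.} 254 (2014), 570--621.

\bibitem{LNS} M. Lewin, P.~T. Nam and B. Schlein, Fluctuations around Hartree states in the mean-field regime, \emph{Amer. J. Math.} 137 (2015), 1613--1650.

\bibitem{LNSS} M. Lewin, P.~T. Nam, S. Serfaty and J.~P. Solovej, Bogoliubov spectrum of interacting Bose gases, \emph{Comm. Pure Appl. Math.} 68 (2015), 413--471.

\bibitem{MP} D. Mitrouskas and P. Pickl, Exponential decay of the number of excitations in the weakly interacting Bose gas, arXiv:2307.11062.

\bibitem{NS} P.~T. Nam and R. Seiringer, Collective excitations of Bose gases in the mean-field regime, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 381--417; arXiv:1402.1153.

\bibitem{RS} I. Rodnianski and B. Schlein, Quantum fluctuations and rate of convergence towards mean field dynamics, \emph{Commun. Math. Phys.} 291 (2009), 31--61.

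\bibitem{Sei} R. Seiringer, The excitation spectrum for weakly interacting bosons, \emph{Commun. Math. Phys.} 306 (2011), 565--578.

\bibitem{Sha} D. Shale, Linear symmetries of free boson fields, \emph{Trans. Amer. Math. Soc.} 103 (1962), 149--167.

\bibitem{Sjo} J. Sj\"ostrand, Semi-excited states in nondegenerate potential wells, \emph{Asymptotic Anal.} 6 (1992), 29--43.

\bibitem{SzN} B. Sz.-Nagy, On uniformly bounded linear transformations in Hilbert space, \emph{Acta Sci. Math. (Szeged)} 11 (1947), 152--157.

\bibitem{Weg} F. Wegner, Bounds on the density of states in disordered systems, \emph{Z. Phys. B} 44 (1981), 9--15.

\bibitem{YNL} C. Yin, R. Nandkishore and A. Lucas, Eigenstate localization in a many-body quantum system, \emph{Phys. Rev. Lett.} 133 (2024), 137101; arXiv:2405.12279.

\bibitem{YSL} C. Yin, F.~M. Surace and A. Lucas, Theory of metastable states in many-body quantum systems, arXiv:2408.05261.

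\end{thebibliography}

\end{document}
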